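\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Mazur's Clasp and the Half-Turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K31; Secondary 57K32, 57M60, 57R65}

\keywords{Mazur manifold, Jester manifold, contractible 4-manifold,
Kauffman bracket, quantum invariant, free involution}


\begin{document}

\begin{abstract}
Calcut and Du proved that no two Mazur or Jester manifolds have
homeomorphic boundaries.
Their proof depends on computer calculations of shortest geodesics.
We give a short proof by hand.
One skein calculation on a clasp separates all of the boundaries,
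except for pairs of Jester boundaries whose framings sum to $-13$.
In each such pair, exactly one member admits a free involution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A compact, contractible $4$-manifold need not be a ball,
and its boundary can reveal the difference.
In 1961, Mazur~\cite{mazur} built examples by attaching a $2$-handle to
$S^1\times D^3$ along the knot $K$ of Figure~\ref{fig:tangle}.
Each framing $k\in\Z$ gives a Mazur manifold $M_k$.
In 2018, Sparks~\cite{sparks} used a knot $J$ that repeats Mazur's pattern
twice and obtained the Jester manifolds $N_k$.
Calcut and Du~\cite[Thm.~1]{cd} recently showed that these two lists
contain no repetition.

\begin{theorem}[Calcut--Du]\label{maintheorem}
No two of the $3$-manifolds $\partial M_k$ and $\partial N_k$, $k\in\Z$,
are homeomorphic, whether or not orientations are preserved.
Hence, no two of the contractible $4$-manifolds $M_k$ and $N_k$
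are homeomorphic.
\end{theorem}

Their proof recovers each knot exterior by drilling out a shortest geodesic.
Effective bounds of Futer, Purcell, and Schleimer handle large framings.
The remaining ninety or so fillings, the exceptional slopes, and the
symmetries of the two exteriors are treated by computer.
Within each family, the oriented classification also follows from the
filtered instanton homology of Daemi, Lidman, and
Miller Eismeier~\cite[Thm.~1.8]{dlm}.
As explained in~\cite{cd}, that route leaves open orientation-reversing
homeomorphisms between Jester boundaries.

Our purpose is to prove Theorem~\ref{maintheorem} by hand,
using no result of~\cite{cd} or~\cite{dlm}.
There are two steps.
First, both knots meet a sphere in three points, and the skein space of
three colored points has dimension at most one.
So, Mazur's pattern acts by a scalar and the Jester pattern acts by its square.
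Computing that scalar for one color proves Theorem~\ref{pairtheorem},
which is Theorem~\ref{maintheorem} except for the pairs
$\partial N_k$ and $\partial N_{-k-13}$.
In particular, the Mazur manifolds require no geometry.
Second, $k$ and $-k-13$ have opposite parity, and we show that
$\partial N_k$ has a free involution exactly when $k$ is odd.
That step uses two general consequences of Perelman's work,
stated below as Theorems~\ref{thm:six} and~\ref{thm:dl}.

The individual techniques are established ones.
Expanding quantum invariants at a prime root of unity is due to
Murakami~\cite{murakami} and Ohtsuki~\cite{ohtsuki}.
Lin and Wang~\cite{lw} and Detcherry~\cite{detcherry}, among others,
have used such invariants to separate surgeries on a knot.
The octahedral block in Section~\ref{sec:octahedron} comes from Thurston's
description of the Whitehead link~\cite[\S~3.3]{thurston} and appears in
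Agol~\cite[\S~3]{agol10}.
Gluing along thrice-punctured spheres is due to Adams~\cite{adams},
and its application to $J$ is due to Calcut and Du.
We derive the small part of their picture that we need.
Our treatment of involutions is in the spirit of Milnor~\cite{milnor}
and of Mecchia and Zimmermann~\cite{mz}.

Homeomorphic $3$-manifolds are diffeomorphic, so we work smoothly.
All involutions are smooth and preserve orientation.
We write $-Z$ for $Z$ with its orientation reversed.

\section{Mazur and Jester Manifolds}\label{sec:manifolds}

We read tangles upward, write products from right to left,
and use $\otimes$ for tangles placed side by side.
Let $B$ be the positive crossing of two adjacent strands.
The \emph{clasp} $C$ is the diagram $B^2$ rotated a quarter-turn in the plane.
It consists of a cap hooked with a cup.
Mazur's pattern is the three-strand tangle
\[
T=(B^{-1}\otimes 1)(1\otimes C).
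\]
Closing $T$ in $S^1\times D^2\subset S^1\times S^2$ gives Mazur's knot $K$.
Closing $T^2$ gives the Jester knot $J$, which is thus the preimage of $K$
in the double cover of $S^1\times S^2$.
Both knots generate $\pi_1(S^1\times S^2)$.
Their diagrams have writhes $-3$ and $-6$, as in~\cite{cd}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[line width=1pt,
  over/.style={preaction={draw=white,line width=6pt}}]
\draw (0,0) -- (0,2) .. controls (0,2.6) and (1,2.6) .. (1,3.2);
\draw (1,0) .. controls (1,0.8) and (1.3,1.25) .. (1.7,1.25);
\draw (1.7,0.75) .. controls (2.1,0.75) and (2.4,1.2) .. (2.4,2) -- (2.4,3.2);
\draw[over] (1.7,1.25) .. controls (2.1,1.25) and (2.4,0.8) .. (2.4,0);
\draw[over] (1.7,0.75) .. controls (1.3,0.75) and (1,1.2) .. (1,2)
  .. controls (1,2.6) and (0,2.6) .. (0,3.2);
\draw[thin,dashed] (-0.4,0) -- (2.8,0) (-0.4,3.2) -- (2.8,3.2);
\node at (3.8,1) {$1\otimes C$};
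\node at (3.8,2.6) {$B^{-1}\otimes 1$};
\end{tikzpicture}
\caption{The tangle $T$. One copy closes up to $K$, and two copies close up to $J$.}
\label{fig:tangle}
\end{figure}

Attaching a $2$-handle to $S^1\times D^3$ along $K$ or $J$ with framing $k$
gives $M_k$ or $N_k$, respectively.
These manifolds are simply connected and acyclic, hence contractible.
To obtain a surgery diagram for the boundary, close the tangle in $S^3$,
give it framing $k$, and place a $0$-framed circle around the three
closing strands.
Framing $k$ is the blackboard framing plus $k+3$ twists for $K$,
and plus $k+6$ twists for $J$.
The linking matrix has determinant $-1$, so each boundary is an integral
homology sphere.

Let $Y$ be the exterior of $J$ in $S^1\times S^2$.
Let $\mu$ be its meridian and $\lambda$ its blackboard longitude.
Then, $\partial N_k$ is the Dehn filling of $Y$ along
\[
s_k=\lambda+(k+6)\mu.
\]

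\section{The Clasp and Quantum Invariants}\label{sec:quantum}

Fix a prime $p\geq7$, and set
\[
A=e^{\pi i/(2p)},\qquad q=A^4,\qquad h=q-1,\qquad
[m]=\frac{A^{2m}-A^{-2m}}{A^2-A^{-2}}.
\]
All congruences are in the ring $R=\Z[A]$.
Since $h^{p-1}$ is a unit times $p$, an integer is divisible by $h$
exactly when it is divisible by $p$.
For $0<m<p$, the number $[m]=A^{2-2m}(q^m-1)/(q-1)$ is a cyclotomic unit.
Note also that $h$ divides $A+A^{-1}=A^{-1}\bigl(1-q^{(p+1)/2}\bigr)$.

We use the Witten--Reshetikhin--Turaev invariant $\tau$ in its
Kauffman bracket form.
A strand of \emph{color} $c$, where $0\leq c\leq p-2$, consists of $c$
parallel strands carrying the Jones--Wenzl idempotent.
That idempotent kills any arc joining two adjacent strands.
Its coefficients lie in $R$, because its defining recursion divides only by
$[2],\ldots,[c]$.
Let $\omega$ be the sum of the colors $c$ with weights $(-1)^c[c+1]$,
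and let $d\neq0$ be the bracket of the $0$-framed unknot labeled $\omega$.
We recall four textbook facts---see Lickorish~\cite[Chs.~13--14]{lickorish}.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{s:invariant}
Let $Z$ be surgery on a two-component link whose linking matrix has negative
determinant.
Label both components $\omega$ and divide the bracket by $d$.
The result $\tau(Z)$ is an invariant of the oriented manifold $Z$,
and $\tau(-Z)=\overline{\tau(Z)}$.

\item\label{s:vertex}
Three strands of color $c$ meet at an admissible vertex exactly when
$c=2j$ and $3j\leq p-2$.
That vertex $v_j$ spans the skeins in a disk that end in those three strands.
Joining it to its reflection $v_j^*$ gives
\[
\theta_j=v_j^*v_j=(-1)^j\,[3j+1]!\,\bigl([j]!/[2j]!\bigr)^3,
\]
which is a unit of $R$.

\item\label{s:circle}
In a closed diagram, three strands of color $2j$ together with a $0$-framed
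$\omega$-circle around them may be replaced by $(d/\theta_j)\,v_jv_j^*$
when $3j\leq p-2$.
For any other common color of the three strands, the bracket is zero.

\item\label{s:twist}
A positive framing twist on color $2j$ multiplies the bracket by $q^{j(j+1)}$.
Two strands of color $2$ decompose into the colors $0$, $2$, and $4$,
on which $B$ acts by $q^{-2}$, $-q^{-1}$, and $q$.
\end{enumerate}

Give every strand of $T$ the color $2j$.
By~\ref{s:vertex}, there is a scalar $x_j$ such that $Tv_j=x_jv_j$.
Clearly $x_0=1$.
Apply~\ref{s:circle} to the surgery diagrams of Section~\ref{sec:manifolds}.
Since $v_j^*T^nv_j=\theta_jx_j^n$, we obtain
\begin{equation}\label{eq:sums}
\begin{aligned}
\tau(\partial M_k)&=\sum_{0\leq 3j\leq p-2}[2j+1]\,q^{(k+3)j(j+1)}\,x_j,\\
\tau(\partial N_k)&=\sum_{0\leq 3j\leq p-2}[2j+1]\,q^{(k+6)j(j+1)}\,x_j^2.
\end{aligned}
\end{equation}
The following lemma is all that we need to know about the scalars.

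\begin{lemma}\label{lem:clasp}
We have $x_1=q^3-q+1-q^{-2}$, and $x_j\in h^2R$ for $j\geq2$.
\end{lemma}

\begin{proof}
Let $E$ denote an unhooked cap and cup.
On two strands of color $2$, fact~\ref{s:twist} gives
$(B-q^{-2})(B+q^{-1})(B-q)=0$. Equivalently,
\[
B^2=(q-q^{-1}+q^{-2})\,B+(1-q^{-1}+q^{-3})-q^{-2}B^{-1}.
\]
A quarter-turn takes $B^2$ to $C$, takes the identity to $E$,
and exchanges $B$ with $B^{-1}$.
Hence,
\[
C=(q-q^{-1}+q^{-2})\,B^{-1}+(1-q^{-1}+q^{-3})\,E-q^{-2}B.
\]
On two adjacent legs of $v_1$, the crossing $B^{\pm1}$ acts by $-q^{\mp1}$.
The tangle $E$ acts by zero, since capping off two legs forces the remaining
leg to turn back.
Thus, $1\otimes C$ acts on $v_1$ by $-q^2+1-q^{-1}+q^{-3}$.
Multiplying by $-q$ for the last crossing of $T$ gives $x_1$.

Now, let $j\geq2$ and consider the closed diagram $v_j^*Tv_j=\theta_jx_j$.
One crossing of the clasp consists of $4j^2$ ordinary crossings,
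and switching all of them unhooks the clasp.
At each of those crossings, substitute the ordinary skein relation
\[
B^{\pm1}=-B^{\mp1}+(A+A^{-1})(1+E)
\]
and expand.
Every resulting diagram has bracket in $R$.
So, the terms with two or more smoothed crossings lie in $h^2R$.

We claim that the other terms vanish.
If all of the crossings are switched, then the vertex $v_j$ and the cap lie
in a ball whose boundary meets the diagram only in the first leg of $v_j$.
If exactly one crossing is smoothed instead, then that boundary meets two
additional ordinary strands.
Keep the idempotent of the first leg outside the ball,
and expand the inside into crossingless matchings.
As $2j>2$, each matching joins two strands of the first leg,
and hence joins two adjacent ones.
The idempotent kills it, which proves the claim.
Since $\theta_j$ is a unit, $x_j\in h^2R$.
\end{proof}

That calculation proves Theorem~\ref{maintheorem} up to one family of pairs.

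\begin{theorem}\label{pairtheorem}
Let $k,l\in\Z$. Then, $\partial M_k$ is not homeomorphic to $\partial N_l$.
If $\partial M_k$ is homeomorphic to $\partial M_l$, then $k=l$.
If $\partial N_k$ is homeomorphic to $\partial N_l$, then $k=l$ or $k+l=-13$.
\end{theorem}

\begin{proof}
Choose $p>|k|+|l|+13$.
We have $[3]\equiv3\pmod h$.
Modulo $h^2$, we have $q^m\equiv1+mh$ for all $m\in\Z$,
and so $\overline{h}\equiv-h$ and $x_1\equiv4h$.
Complex conjugation preserves the ideal $hR$.
Thus, \eqref{eq:sums} and Lemma~\ref{lem:clasp} give
\begin{equation}\label{eq:first}
\tau(\pm\partial M_k)\equiv1\pm12h
\quad\text{and}\quad
\tau(\pm\partial N_k)\equiv1 \pmod{h^2}
\end{equation}
for every framing.
These three residues are distinct.
That separates the two families and shows that any homeomorphism
$\partial M_k\to\partial M_l$ preserves orientation.

In $\tau(\partial M_k)-\tau(\partial M_l)$, each $x_j$ is multiplied by a
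difference of two powers of $q$, which is divisible by $h$.
Only $j=1$ survives modulo $h^3$, so
\[
\tau(\partial M_k)-\tau(\partial M_l)
\equiv[3]\,(q^{2k+6}-q^{2l+6})\,x_1\equiv24(k-l)h^2\pmod{h^3}.
\]
If the left side is zero, then $p$ divides $24(k-l)$, and so $k=l$.

Finally, Lemma~\ref{lem:clasp} shows that $\overline{x_1}=-q^{-1}x_1$.
Hence, $y=[3]\,q^{-1}x_1^2$ is real, and $y\equiv48h^2\pmod{h^3}$.
Since $x_j^2\in h^4R$ for $j\geq2$,
\begin{equation}\label{eq:jester}
\tau(\pm\partial N_k)\equiv1+y\,q^{\pm(2k+13)}
\equiv1+y\pm48(2k+13)h^3\pmod{h^4}.
\end{equation}
If $\partial N_k$ is homeomorphic to $\partial N_l$, then $p$ divides
$96(k-l)$ or $96(k+l+13)$.
By the choice of $p$, one of those integers is zero.
\end{proof}

\section{The Clasp and the Octahedron}\label{sec:octahedron}

It remains to recover the parity of $k$ from $\partial N_k$.
We will compare two involutions, and a hyperbolic metric lets us place them
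in one finite group.
The metric comes from the $6$-theorem of Agol~\cite[Thm.~6.2]{agol00} and
Lackenby~\cite{lackenby}, combined with geometrization~\cite{bbbmp}.

\begin{theorem}[Agol, Lackenby, Perelman]\label{thm:six}
Consider a complete, orientable, finite-volume hyperbolic $3$-manifold with
one cusp, and an embedded open horoball neighborhood of that cusp.
If a slope has length greater than $6$ on the bounding flat torus,
then filling along that slope yields a closed hyperbolic manifold.
\end{theorem}

\begin{proposition}\label{prop:hyperbolic}
The interior of $Y$ has a complete hyperbolic metric of finite volume,
and $\partial N_k$ is hyperbolic for every $k\in\Z$.
\end{proposition}

\begin{proof}
Cut the complement of $J$ along the two spheres between the copies of $T$.
After untwisting the crossing $B^{-1}$, each piece is the complement $H$ of
$1\otimes C$ in $S^2\times[0,1]$.
Coning off both spheres turns $1\otimes C$ into a Hopf link in $S^3$
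together with an arc across a bigon of its standard diagram.
The Hopf link exterior is a torus times $[0,1]$, and the arc is a vertical fiber.
Therefore,
\[
H\cong(F\times[0,1])\setminus\bigl(\alpha\times\{1\}\cup\beta\times\{0\}\bigr),
\]
where $F$ is a torus minus a point, and the meridians $\alpha$ and $\beta$
of the Hopf link are curves in $F$ that meet once.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x={(2.4cm,0cm)},y={(0.9cm,0.7cm)},z={(0cm,2.1cm)}]
\draw (0,0,1) -- (1,0,1) -- (1,1,1) -- (0,1,1) -- cycle;
\draw (0,0,0) -- (1,0,0) -- (1,1,0);
\draw[dashed] (1,1,0) -- (0,1,0) -- (0,0,0);
\draw[blue,line width=2pt] (0,0,0) -- (0,0,1) (1,0,0) -- (1,0,1)
  (1,1,0) -- (1,1,1) (0,1,0) -- (0,1,1);
\draw[red,line width=2pt] (0,0.5,1) -- (1,0.5,1) (0.5,0,0) -- (0.5,1,0);
\node[left] at (0,0.5,1.04) {$\alpha$};
\node[below] at (0.5,0,0) {$\beta$};
\end{tikzpicture}
\caption{A cube with the six thick arcs deleted is an ideal octahedron.
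Identifying opposite side faces gives $H$.}
\label{fig:cube}
\end{figure}

Cut $F$ open to a square with its corners removed.
Then, $H$ becomes the cube in Figure~\ref{fig:cube}.
Shrinking each deleted arc to an ideal vertex gives an octahedron.
Its faces are the four sides of the cube, the two halves of the top,
and the two halves of the bottom.
Realize it as the regular ideal octahedron with vertices
$\infty$, $0$, $\pm1$, and $\pm i$ in upper half-space,
with $\alpha$ at $\infty$ and $\beta$ at $0$.
Glue opposite sides of the cube by the isometries that match their vertices.
Each edge lies between a side face and a top or bottom face,
so the right dihedral angles add in pairs to $\pi$.
Thus, $H$ is hyperbolic with totally geodesic boundary.

Take the horoball of height $1$ at $\infty$, the horoball of diameter $1$ at $0$,
and horoballs of diameter $1/2$ at $\pm1$ and $\pm i$.
Their interiors are disjoint.
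The first two are tangent at the center of the octahedron and have square
cross-sections of side $\sqrt2$.
A horosphere at $1$ through that center has diameter $2$,
so by symmetry the other four squares have side $\sqrt2/4$.
The faces not incident to $\infty$ lie on hemispheres of radius $1/\sqrt2<1$.
By symmetry again, each horoball meets only the faces incident to its vertex.

In $H$, each large square closes up to an annulus,
and the four small squares form a third annulus.
These annuli surround the three strands, and each has circumference $\sqrt2$.
In particular, $\partial H$ consists of two complete thrice-punctured spheres.
Every homeomorphism between such spheres is isotopic to an isometry,
so we may reassemble the two copies of $H$ by isometries.
The annuli match because their boundaries are horocycles of equal length.
They form a flat torus bounding an embedded open cusp neighborhood,
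and so the resulting metric on the interior of $Y$ is complete.

That torus has area $2\left(2\cdot2+4\cdot\frac18\right)=9$,
and $\mu$ has length $\sqrt2$.
Since $\mu$ and $s_k$ form a basis, $s_k$ has length at least $9/\sqrt2>6$.
Theorem~\ref{thm:six} applies.
\end{proof}

\section{The Half-Turn}\label{sec:halfturn}

The half-turn of the $S^1$-factor of $S^1\times S^2$ exchanges the two copies
of $T$ in $J$.
It acts freely on $Y$ and translates $\partial Y$ by $\lambda/2$,
which is the same as translating by $s_k/2+k\mu/2$.
Give the filling solid torus coordinates $(z,w)\in D^2\times S^1$,
with $z$ running along $s_k$ and $w$ along $\mu$.
The formula
\[
(z,w)\mapsto\bigl(-z,(-1)^kw\bigr)
\]
extends the half-turn to an involution $\sigma$ of $\partial N_k$.
If $k$ is odd, then $\sigma$ is free.
If $k$ is even, then its fixed set is the core of the filling.

To rule out other free involutions, we use two general facts.
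By Smith theory, the fixed set of an orientation-preserving involution of a
homology $3$-sphere is empty or one circle~\cite[Ch.~III]{bredon}.
The second fact is from~\cite[Thm.~H and \S~1]{dl}.

\begin{theorem}[Dinkelbach--Leeb]\label{thm:dl}
A smooth finite group action on a closed hyperbolic $3$-manifold is smoothly
conjugate to an action by isometries.
A smooth finite group action on $S^1\times S^2$ preserves a metric locally
isometric to $S^2\times\R$.
\end{theorem}

\begin{proposition}\label{prop:parity}
The manifold $\partial N_k$ admits a free involution if and only if $k$ is odd.
\end{proposition}

\begin{proof}
We have treated odd $k$.
Suppose that $k$ is even and that $\rho$ is a free involution of $\partial N_k$.
By Proposition~\ref{prop:hyperbolic} and Theorem~\ref{thm:dl},
there is a hyperbolic metric preserved by $\sigma$,
and we may conjugate $\rho$ to be an isometry of the same metric.
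Let $G$ be the finite group of orientation-preserving isometries.

We begin with an observation about any simple closed geodesic $\gamma$.
An element of $G$ preserving $\gamma$ lifts to $z\mapsto az^{\pm1}$,
where $\gamma$ lifts to the axis from $0$ to $\infty$.
So, it acts on the flat boundary torus of a thin tube about $\gamma$ by
$x\mapsto\pm x+b$, and it is determined by that action.
With the minus sign, it has a fixed point.
Therefore, \emph{a free involution in $G$ preserving $\gamma$ acts on the torus as a
translation of order two, and so commutes with every element of $G$
preserving $\gamma$.}

Next, we arrange that $\rho$ commutes with $\sigma$.
These involutions generate a finite dihedral group.
They are not conjugate, since only $\sigma$ has fixed points.
Hence, $\sigma\rho$ has even order $2r$, and $\zeta=(\sigma\rho)^r$ is an
involution commuting with both.
If $\zeta$ is free, then replace $\rho$ by $\zeta$.
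Otherwise, the fixed set of $\zeta$ is a simple closed geodesic preserved by
$\sigma$ and $\rho$, and they commute by the observation.

Now, $\rho$ preserves the fixed geodesic of $\sigma$, which is the core of
the filling.
Identify $Y$ with the exterior of a thin tube about that geodesic.
Both $\sigma$ and $\rho$ act on $\partial Y$ as translations of order two,
and they are distinct.
A torus has only three such translations.
So, one of $\sigma$, $\rho$, and $\sigma\rho$ translates $\partial Y$ by $\mu/2$.
Restrict it to $Y$, and extend it over a neighborhood of $J$ by rotating each
meridional disk through $\pi$.
We obtain an involution of $S^1\times S^2$ having $J$ as a component of its
fixed set.

By Theorem~\ref{thm:dl}, $J$ is then a geodesic in a metric locally isometric
to $S^2\times\R$.
The spheres $S^2\times\{t\}$ descend to a fibration of $S^1\times S^2$ over
the circle, and a geodesic has constant speed in the $\R$ direction.
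Since $J$ generates the fundamental group, it crosses each sphere transversely
and exactly once.
Thus, $Y$ is a solid torus, contrary to Proposition~\ref{prop:hyperbolic}.
\end{proof}

\section{Proof of Theorem~\ref{maintheorem}}\label{sec:proof}

By Theorem~\ref{pairtheorem}, we need only distinguish $\partial N_k$ from
$\partial N_l$ when $k+l=-13$.
Exactly one of $k$ and $l$ is odd.
By Proposition~\ref{prop:parity}, exactly one of the two manifolds admits a
free involution, so they are not homeomorphic.
A homeomorphism of $4$-manifolds restricts to a homeomorphism of their
boundaries, and the second assertion follows. \qed

\section{Conclusion}

Three numbers in our proof can be checked against~\cite{cd},
where they arise by other methods.
By Murakami~\cite{murakami}, the coefficient of $h$ in~\eqref{eq:first}
is, up to sign, six times the Casson invariant.
That agrees with the values $-2$ and $0$ recorded there for the two families.
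The pairing $k\leftrightarrow-k-13$ in~\eqref{eq:jester} is the one under
which Calcut and Du observed numerically that the volumes of Jester
boundaries coincide.
Lastly, the area of our cusp torus divided by the squared length of $\mu$
is $9/2$, the imaginary part of their cusp shape for $Y$.

Their calculations yield more than Theorem~\ref{maintheorem},
including the shortest geodesics of all of the hyperbolic boundaries.
The classification alone needs much less.
It treats large, small, and exceptional framings alike, and it rests on
the scalar $x_1$, the inequality $9/\sqrt2>6$, and the half-turn.

\end{document}
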